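\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{tikz-cd}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{rem}[teo]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\gG}{{\bf G}}
\newcommand{\gH}{{\bf H}}
\newcommand{\gM}{{\bf M}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\dws}{\delta_{\rm ws}}
\newcommand{\bOm}{\overline{\Omega}}

\title{Weakly optimal subvarieties via the constant rank theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binyamini and Daw proved that the weakly optimal subvarieties of a subvariety $V$ of a Shimura variety are exactly the components of the fibers of finitely many computable families, with degrees polynomial in $\deg(V)$. We give a short proof of this result. A descent on dimension, based on the constant rank theorem and B\'ezout's inequality, replaces (1) the appeal to the Ax--Schanuel theorem; (2) the multiplicity estimates for foliations; (3) the intersection theory used to bound individual degrees.
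\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the geometric part of the following conjecture.

\begin{conj}[Zilber--Pink]
An irreducible Hodge generic subvariety $V$ of a Shimura variety has a proper closed subset containing all of its intersections with special subvarieties of codimension greater than $\dim V$.
\end{conj}

Let $V$ be any irreducible subvariety of a Shimura variety $S=\Gamma\backslash X$. As a step towards the conjecture, Daw and Ren \cite[Proposition 6.3]{DR} showed that the weakly special closures of the weakly optimal subvarieties of $V$ come from finitely many \emph{triples} $T=(X_\gH,X_1\times X_2)$, where $X_\gH$ is a pre-special subvariety of $X$ and $X_1\times X_2$ is a $\QQ$--splitting of it. Binyamini and Daw \cite{BD} turned this into an exact and effective parametrization. Our purpose is to give a simpler proof of their theorem.

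To state it, write $P$ for the standard principal bundle on $S$ and $\Omega$ for a Chow variety of subvarieties of the compact dual $\check X$. The definitions, and the conventions on $S$, are those of \cite{BD} and are recalled in Sections \ref{sec:shimura} and \ref{sec:bundle}. Each triple $T$ gives rise to morphisms
\begin{center}
\begin{tikzcd}
 & P_T\times\Omega_T \arrow[d, "\pi_T"] \arrow[r, "\iota_{P_T}"] & P\times\Omega \arrow[d] \\
S_2 & S_T \arrow[l, "\phi_T"'] \arrow[r, "\iota_T"] & S,
\end{tikzcd}
\end{center}
in which $S_T$ and $S_2$ are arithmetic quotients of $X_\gH$ and $X_2$. Given $\Pi\subset P\times\Omega$, intersect $\pi_T(\iota_{P_T}^{-1}(\Pi))$ with each fiber of $\phi_T$, take Zariski closures, and call the union of the resulting sets $\Pi_T$.

\begin{teo}[{\cite[Theorem 3]{BD}}]\label{thm:main}
For each integer $d\geq0$, one can find a locally closed algebraic subset $\Pi(d)\subset P\times\Omega$, and attach a triple $T$ to each of its irreducible components $\Pi^\circ$, in such a way that
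\begin{itemize}
\item[(i)] each of the sets $\Pi^\circ_T$ is constructible;
\item[(ii)] every weakly optimal subvariety of $V$ of weakly special defect $d$ has the form $\iota_T(W_T)$, where $W_T$ is an irreducible component of a fiber of $\phi_T|_{\Pi^\circ_T}$ for some $\Pi^\circ$;
\item[(iii)] conversely, every $\iota_T(W_T)$ of this form is a weakly optimal subvariety of $V$ of weakly special defect $d$.
\end{itemize}
\end{teo}

We also prove the two effective statements that accompany it. Throughout, $f_S$ stands for a polynomial that depends only on $S$.

\begin{teo}[{\cite[Theorem 4]{BD}}]\label{thm:complexity}
The set $\Pi(d)$ is the difference of two Zariski closed sets of degree at most $f_S(\deg(V))$. Equations for both, of degree at most $f_S(\deg(V))$, can be computed from equations for $V$.
\end{teo}

\begin{teo}[{\cite[Theorem 5]{BD}}]\label{thm:degree}
Every weakly optimal subvariety of $V$ has degree at most $f_S(\deg(V))$.
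\end{teo}

\subsection{The method}

The proof in \cite{BD} has three substantial ingredients. The Ax--Schanuel theorem of Mok--Pila--Tsimerman \cite{MPT} produces weakly special subvarieties. The multiplicity estimate of Gabrielov--Khovanskii \cite{GK} and the multiplicity operators of Binyamini--Novikov \cite{BN} produce equations for $\Pi(d)$. Theorem \ref{thm:degree} is then deduced from the other two theorems, by comparing the Baily--Borel bundles of $S$ and $S_T$ and by intersection theory along $\phi_T$.

We need none of these. Let $\omega$ be the connection form on $P$, and suppose that an analytic subset of a horizontal leaf lies in an irreducible subvariety $Z\subset P$. If it lies in the locus where $Z$ is singular or $\omega|_Z$ drops rank, replace $Z$ by that locus. If not, it lies in the closure of a single fiber of the Gauss map $z\mapsto\omega(T_zZ)$, and we replace $Z$ by that closure. Both steps are given by minors of a Jacobian matrix, and the dimension can drop at most $\dim P$ times, so degrees remain polynomial.

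The first step alone does the work of the multiplicity estimates. The two steps together end at a variety with constant Gauss map, and a dimension count on that variety gives a weak Ax--Schanuel theorem \emph{with a degree bound}. Theorem \ref{thm:degree} is an immediate consequence. Beyond the algebraicity of the objects in the statements, the only input from Hodge theory is the classical monodromy theorem of Deligne and Andr\'e. The price is that the iteration gives a large value for $\deg(f_S)$, which we do not try to optimize.

\subsection{Literature review}

The idea of extracting a Lie subalgebra from the restriction of $\omega$ to a subvariety is due to Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}, and has its roots in the work of Ax \cite{Ax}. A version using the constant rank theorem appears in \cite[Section 4]{Exp}. These arguments concern the Zariski closure of the analytic set, whose degree is not known in advance. Our observation is that a variety which serves equally well is reached in a bounded number of explicit steps.

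From \cite{BD} we keep the plan of obtaining $\Pi(d)$ by removing a projection along a compact Chow variety, although our defining condition is different. We also keep the countability argument of Lemma \ref{lem:components} (i), a form of which is already in \cite{DR}. We do not revisit the last section of \cite{BD}, which computes the connection for families of Jacobians.

In the wider setting of variations of Hodge structures, effective results were obtained by Pila and Scanlon \cite{PS}, using degree bounds for differential algebraic sets, and by Baldi and Urbanik \cite{BU}, using an Ax--Schanuel theorem in families derived from \cite{BCFN}. Both works take an Ax--Schanuel theorem as input and establish effectivity by a further argument.

\section{Generalities}

\subsection{Analytic sets}

Varieties are over $\CC$, and subvarieties are closed. We use the following standard facts \cite{Fi}. The local fiber dimension of a holomorphic map is upper semicontinuous. The image of a proper holomorphic map is a closed analytic set. An irreducible analytic set remains connected when a proper analytic subset is removed, and it is not a countable union of proper analytic subsets.

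\subsection{Degrees}\label{sec:degrees}

We call a variety or morphism \emph{fixed} if it depends only on $S$. Each fixed variety comes with a quasi-projective embedding (for $S$, by a power of the Baily--Borel bundle) and a finite set of affine charts. The degree of a closed subset is the sum of the degrees of its irreducible components. We call a closed subset \emph{bounded} if its degree is at most $f_S(\deg(V))$. We allow ourselves to enlarge $f_S$ a number of times that depends only on $S$.

A subset of $\AAA^N$ defined by polynomials of degree at most $e$ has degree at most $e^N$. Conversely, a closed subset $Z$ of degree $e$ is defined by the polynomials of degree at most $e$ that vanish on it, and the closure of a linear projection of $Z$ has degree at most $e$ \cite[Section 2]{He}. Hence boundedness passes to intersections, to unions of components, and to preimages and closures of images under fixed morphisms. In particular, it does not depend on the fixed coordinates.

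If $Z$ is irreducible, the differentials of the same polynomials cut out $T_zZ$ at every smooth point $z$. Indeed, the equations of the images of $Z$ under general linear projections to $\AAA^{\dim Z+1}$ already do so (see the proof of \cite[Theorem 1]{Mu}).

As in \cite{BD}, all computations regard equations for the fixed objects as given. Radicals, irreducible components and closures of images can be computed with Gr\"obner bases \cite{GTZ}. Equations of degree at most $\deg(Z)$ are then obtained from the ideal of $Z$ by linear algebra.

\subsection{Fiberwise closures}

\begin{lem}\label{lem:closure}
Let $\phi$ be a morphism of varieties and let $C$ be a constructible subset of its source. The union $C^+$ of the Zariski closures of the fibers of $\phi|_C$ is constructible.
\end{lem}

\begin{proof}
The operation commutes with finite unions, so we may suppose that $C$ is irreducible and locally closed. Over a dense open subset $U$ of $\overline{\phi(C)}$, the fibers of $\overline C$ have pure dimension $\dim C-\dim U$, and those of $\overline C\setminus C$ have smaller dimension or are empty. Thus
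\[
C^+=(\overline C\cap\phi^{-1}(U))\cup(C\setminus\phi^{-1}(U))^+,
\]
and we conclude by induction on $\dim C$.
\end{proof}

\section{Shimura varieties and weakly optimal subvarieties}\label{sec:shimura}

\subsection{Shimura varieties and triples}

Let $X$ be a connected component of a Shimura datum with generic Mumford--Tate group $\gG$, let $\Gamma\subset\gG(\QQ)_+$ be an arithmetic subgroup, and let $\pi:X\to S=\Gamma\backslash X$ be the quotient map. As in \cite[Sections 3.1 and 5.1]{BD}, the group $\Gamma$ is neat and the center of $\gG$ has compact real points. So $\Gamma$ acts freely and $\pi$ is a covering. We regard $X$ as an open subset of its compact dual $\check X$, a flag variety of $\gG(\CC)$.

A triple $T=(X_\gH,X_1\times X_2)$ consists of a component $X_\gH\subset X$ of a Shimura subdatum with group $\gH$, and the splitting $X_\gH=X_1\times X_2$ induced by a decomposition $\gH^{\rm ad}=\gH_1\times\gH_2$ over $\QQ$. Trivial factors are allowed. There are countably many triples. Put $\Gamma_\gH=\Gamma\cap\gH(\QQ)_+$, let $\Gamma_2$ be its image in $\gH_2(\QQ)$, and put $S_T=\Gamma_\gH\backslash X_\gH$ and $S_2=\Gamma_2\backslash X_2$. The natural maps $\phi_T:S_T\to S_2$ and $\iota_T:S_T\to S$ are algebraic, and $\iota_T$ is finite \cite[Facts 2.6]{Pi}.

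The subvarieties $\pi(X_1\times\{x_2\})$, for $x_2\in X_2$, are called \emph{weakly special}. An irreducible subvariety $W\subset S$ lies in a smallest one, $\langle W\rangle_{\rm ws}$, and its weakly special defect, or simply \emph{defect}, is
\[
\dws(W)=\dim\langle W\rangle_{\rm ws}-\dim W.
\]
An irreducible $W\subset V$ is \emph{weakly optimal} if every strictly larger irreducible subvariety of $V$ has strictly larger defect.

\subsection{Monodromy}

By a \emph{branch} of an irreducible subvariety $W\subset S$ we mean an irreducible analytic component $B$ of $\pi^{-1}(W)$. We write $\check B$ for its Zariski closure in $\check X$ and $\Gamma_B$ for its stabilizer in $\Gamma$. Thus $\Gamma_B$ is the image of the fundamental group of the smooth locus of $W$.

\begin{teo}[{Deligne, Andr\'e; \cite[Theorem 1]{An}, \cite[3.6--3.7]{Mo}}]\label{thm:monodromy}
Let $\gM$ be the identity component of the Zariski closure of $\Gamma_B$. There exist a triple $(X_\gH,X_1\times X_2)$ and $x_2\in X_2$ such that $B\subset X_1\times\{x_2\}$ and $\gM$ is a normal subgroup of $\gH^{\rm der}$ with image $\gH_1$ in $\gH^{\rm ad}$. In particular, $\gM$ is semisimple.
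\end{teo}

Since $\check B$ is stable under $\Gamma_B$, it is stable under $\gM(\CC)$, and so it is the whole orbit $\check X_1\times\{x_2\}$. Any weakly special subvariety containing $W$ is the image of some $X'_1\times\{x'_2\}$ containing $B$, and so has dimension at least $\dim\check B$. Therefore, for all $x\in B$,
\begin{equation}\label{eq:defect}
\check B=\check X_1\times\{x_2\}=\gM(\CC)x,\qquad \dws(W)=\dim\check B-\dim B.
\end{equation}

\subsection{Chow varieties}

Fix an equivariant projective embedding of $\check X$. Each $\check X_1\times\{x_2\}$ is an orbit of a connected semisimple subgroup of $\gG_\CC$. There are finitely many conjugacy classes of such subgroups \cite[Proposition 12.1]{Ri}, so these orbits have degree at most some constant $D$. Any larger constant would do as well.

Let $\bOm$ be the projective Chow variety of non-zero effective cycles on $\check X$ of pure dimension and degree at most $D$. Let $\Omega\subset\bOm$ be the open subset parametrizing irreducible subvarieties. We use the same letter $Y$ for a cycle and its support. The relation $y\in Y$ is Zariski closed in $\check X\times\bOm$, the function $\dim Y$ is locally constant on $\bOm$, and $\check B\in\Omega$ for every branch $B$.

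\section{A weak Ax--Schanuel theorem with a degree bound}

The following is the first of our two tools. It is proved in Section \ref{sec:ingredients}.

\begin{prop}\label{prop:AS}
Let $Y\in\bOm$ and let $A$ be an irreducible analytic component of $Y\cap\pi^{-1}(V)$. Then $\pi(A)$ lies in an irreducible subvariety $W\subset V$ satisfying
\[
\dws(W)\leq\dim Y-\dim A,\qquad \deg(W)\leq f_S(\deg(V)).
\]
\end{prop}

Part (ii) of the next corollary contains Theorem \ref{thm:degree}.

\begin{cor}\label{cor:optimal}
Let $W$ be a weakly optimal subvariety of $V$ of defect $d$, and let $B$ be a branch of $W$.
\begin{itemize}
\item[(i)] If $Y\in\bOm$ and $B$ lies in a component $A$ of $Y\cap\pi^{-1}(V)$ with $\dim Y-\dim A\leq d$, then $A=B$ and $\dim Y-\dim A=d$.
\item[(ii)] The branch $B$ is a component of $\check B\cap\pi^{-1}(V)$, and $\deg(W)\leq f_S(\deg(V))$.
\end{itemize}
\end{cor}

\begin{proof}
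In the situation of (i), Proposition \ref{prop:AS} gives a bounded irreducible $W'\subset V$ containing $\pi(A)$, hence $W$, with $\dws(W')\leq\dim Y-\dim A\leq d$. Weak optimality forces $W'=W$. This proves (i) and shows that $W$ is bounded. By \eqref{eq:defect}, the hypothesis of (i) holds for $Y=\check B$ and any component $A$ containing $B$, which gives (ii).
\end{proof}

\section{Standard principal bundles and their slices}\label{sec:bundle}

\subsection{Standard principal bundles}

Let $P=\Gamma\backslash(X\times\gG(\CC))$, where $\Gamma$ acts on the left on both factors, and let $\fg$ be the Lie algebra of $\gG(\CC)$. Put
\[
\pi_P([x,g])=\pi(x),\qquad \beta([x,g])=g^{-1}x,\qquad \omega=g^{-1}dg.
\]
Then $\pi_P:P\to S$ is an algebraic principal $\gG(\CC)$--bundle, the map $\beta:P\to\check X$ is algebraic, and so is the $\fg$--valued form $\omega$, which is the connection form of the canonical flat connection (see \cite[Section 3]{Mi1} and \cite[III.3]{Mi2}). The group $\gG(\CC)$ acts algebraically on $P\times\Omega$ by
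\[
h\cdot([x,g],Y)=([x,gh^{-1}],hY).
\]

For a triple $T$, put $P_T=\Gamma_\gH\backslash(X_\gH\times\gH(\CC))$, and let $\Omega_T\subset\Omega$ consist of the varieties $\check X_1\times\{y\}$ with $y\in\check X_2$. The morphisms $\pi_T$ and $\iota_{P_T}$ of the introduction are the natural ones.

\subsection{Slices}

Let $Q$ be a fixed variety and let $Z\subset P\times Q$ be locally closed. The \emph{slice} of $Z$ at $(g,q)\in\gG(\CC)\times Q$ is the locally closed analytic set
\[
Z_{g,q}=\{x\in X:([x,g],q)\in Z\}.
\]
For $z=([x,g],q)\in Z$, put $\ell_Z(z)=\dim_xZ_{g,q}$. This is the local fiber dimension of the locally defined holomorphic map $z\mapsto(g,q)$, so $\ell_Z$ is upper semicontinuous in the analytic topology. Our second tool is the following.

\begin{prop}\label{prop:Sigma}
If $Z\subset P\times Q$ is closed and bounded, then, for every $k\in\ZZ$, the set
\[
\Sigma_k(Z)=\{z\in Z:\ell_Z(z)\geq k\}
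\]
is Zariski closed and bounded. Its equations can be computed from those of $Z$.
\end{prop}

This too is proved in Section \ref{sec:ingredients}, which is independent of Section \ref{sec:main}.

\section{The main construction}\label{sec:main}

Fix $d\geq0$. For $Y\in\bOm$ and $e\in\ZZ$, let $E_e(Y)$ be the union of the irreducible components of $Y\cap\pi^{-1}(V)$ of dimension at least $\dim Y-e$. For a second cycle $Y'\in\bOm$, put
\[
E_d(Y,Y')=
\begin{cases}
Y\cap E_d(Y')&\text{if }\dim Y'>\dim Y,\\
Y\cap E_{d-1}(Y')&\text{otherwise.}
\end{cases}
\]
Let $Y\in\Omega$ and $x\in E_d(Y)$. We call the pair $(x,Y)$ \emph{good} if there is no $Y'\in\bOm$ for which $E_d(Y,Y')$ has a component of dimension at least $\dim Y-d$ through $x$. This notion is $\Gamma$--invariant, so we may define
\[
\Pi(d)=\{([x,g],Y)\in P\times\Omega:(x,gY)\text{ is good}\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
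Since $\dim Y$ is locally constant on $\bOm$, we may use Proposition \ref{prop:Sigma} with $k$ depending on $\dim Y$. The set
\[
\Theta=\{(p,Y)\in P\times\bOm:\pi_P(p)\in V,\ \beta(p)\in Y\}
\]
has slices $gY\cap\pi^{-1}(V)$, so $\Theta_e=\Sigma_{\dim Y-e}(\Theta)$ has slices $E_e(gY)$. Let $\Xi$ consist of the $(p,Y,Y')\in P\times\bOm\times\bOm$ such that $\beta(p)\in Y$ and $(p,Y')$ lies in $\Theta_d$ or $\Theta_{d-1}$, according as $\dim Y'>\dim Y$ or not. Its slices are the sets $E_d(gY,gY')$. Let $\Delta$ be the image of $\Sigma_{\dim Y-d}(\Xi)$ under the projection that forgets $Y'$. By definition,
\begin{equation}\label{eq:Pi}
\Pi(d)=(\Theta_d\setminus\Delta)\cap(P\times\Omega).
\end{equation}
The sets $\Theta_d$ and $\Delta$ are closed, bounded and computable, by Proposition \ref{prop:Sigma}, Section \ref{sec:degrees} and the projectivity of $\bOm$.
\end{proof}

In particular, $\Pi(d)$ is locally closed. It is stable under $\gG(\CC)$ by its definition, and so are its irreducible components, because $\gG(\CC)$ is connected.

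\begin{lem}\label{lem:good}
Let $Y\in\Omega$ and $x\in E_d(Y)$. Then $(x,Y)$ is good if and only if every irreducible component $B$ of $E_d(Y)$ through $x$ is a branch of a weakly optimal subvariety of defect $d$ and satisfies $\check B=Y$.
\end{lem}

\begin{proof}
Suppose that $(x,Y)$ is good, and let $A$ be a component of $E_d(Y)$ through $x$. By Proposition \ref{prop:AS}, the set $\pi(A)$ lies in an irreducible $W\subset V$ of defect at most $d$. Take $W$ maximal with these properties, so that it is weakly optimal, and let $B$ be a branch of $W$ containing $A$. By \eqref{eq:defect}, we have $A\subset Y\cap E_{\dws(W)}(\check B)$, whereas goodness gives $A\not\subset E_d(Y,\check B)$. Hence $\dws(W)=d$ and $\dim\check B\leq\dim Y$. It follows that
\[
\dim B=\dim\check B-d\leq\dim Y-d\leq\dim A.
\]
So $A=B$ and $\dim\check B=\dim Y$. As $Y$ is irreducible and contains $B$, it equals $\check B$.

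Conversely, suppose that the components of $E_d(Y)$ through $x$ are as stated, so that all have dimension $\dim Y-d$. Suppose that some $E_d(Y,Y')$ has a component $B$ of dimension at least $\dim Y-d$ through $x$. Since $B\subset Y\cap\pi^{-1}(V)$, it is one of these components of $E_d(Y)$. Also $B$ lies in a component $A$ of $Y'\cap\pi^{-1}(V)$ with $\dim Y'-\dim A\leq d$, where the inequality is strict unless $\dim Y'>\dim Y$. But Corollary \ref{cor:optimal} (i) shows that it is an equality and that $\dim Y'=\dim B+d=\dim Y$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:components}
Let $\Pi^\circ$ be an irreducible component of $\Pi(d)$.
\begin{itemize}
\item[(i)] There is a triple $T=(X_\gH,X_1\times X_2)$ such that $\Pi^\circ$ is contained in
\[
R_T=\{([x,g],\,g^{-1}(\check X_1\times\{x_2\})):x=(x_1,x_2)\in X_\gH,\ g\in\gG(\CC)\}.
\]
\item[(ii)] Every non-empty slice of $\Pi^\circ$ has pure dimension $\dim X_1-d$.
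\end{itemize}
\end{lem}

\begin{proof}
(i) The set $R_T$ is the image of a holomorphic map from $S_T\times_SP=\Gamma_\gH\backslash(X_\gH\times\gG(\CC))$ to $P\times\Omega$. This map is proper, because $\iota_T$ is finite, so $R_T$ is a closed analytic set. By Lemma \ref{lem:good}, Theorem \ref{thm:monodromy} and \eqref{eq:defect}, the countably many $R_T$ cover $\Pi(d)$. One of them therefore contains $\Pi^\circ$.

(ii) By \eqref{eq:Pi}, the slice of $\Pi(d)$ at $(g,Y)$ is open in $E_d(gY)$. By Lemma \ref{lem:good}, it has dimension $\dim Y-d$ at each of its points. Hence $\ell_{\Pi^\circ}\leq\dim X_1-d$, with equality away from the other components of $\Pi(d)$. By upper semicontinuity, equality holds everywhere.
\end{proof}

We attach to $\Pi^\circ$ a triple $T$ as in Lemma \ref{lem:components}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The set $C=\pi_T(\iota_{P_T}^{-1}(\Pi^\circ))$ is constructible by Chevalley's theorem, and Lemma \ref{lem:closure} applies.

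(iii) Fix $x_2\in X_2$, with image $s\in S_2$. Put $Y=\check X_1\times\{x_2\}$, $k=\dim X_1-d$ and $C_s=C\cap\phi_T^{-1}(s)$. The fiber of $\phi_T|_{\Pi^\circ_T}$ over $s$ is the Zariski closure $\overline{C_s}$. The natural map $u:X_1\times\{x_2\}\to\phi_T^{-1}(s)$ is surjective and locally biholomorphic. Now $\Pi^\circ$ and $\Omega_T$ are stable under $\gH(\CC)$, and $Y$ is the only member of $\Omega_T$ that meets $X_1\times\{x_2\}$. Therefore
\[
u^{-1}(C_s)=F:=\{x\in X_1\times\{x_2\}:([x,1],Y)\in\Pi^\circ\}.
\]
Since $X_1\times\{x_2\}$ is open in $Y$, the set $F$ is open in a slice of $\Pi^\circ$. By Lemma \ref{lem:components} (ii), both $F$ and $C_s$ are locally closed analytic sets of pure dimension $k$. Being constructible, $C_s$ is analytically dense in $\overline{C_s}$, and hence open in it.

Let $W_T$ be an irreducible component of $\overline{C_s}$. It has dimension $k$ and meets $C_s$. Take any $x\in F$ with $u(x)\in W_T$. By Lemma \ref{lem:good}, the components of $E_d(Y)$ through $x$ are branches of weakly optimal subvarieties $W_1,\ldots,W_n$ of defect $d$ and dimension $k$. These branches cover $F$ near $x$. So $\iota_T$ maps a neighborhood of $u(x)$ in $W_T$, and hence all of $W_T$, into $W_1\cup\dots\cup W_n$. As $\iota_T$ is finite,
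\begin{equation}\label{eq:image}
\iota_T(W_T)=W_i\quad\text{for some }i.
\end{equation}

(ii) Let $W$ be weakly optimal of defect $d$, and let $B$ be a branch of $W$. By Corollary \ref{cor:optimal} (ii), it is a component of $E_d(\check B)$. Choose $x\in B$ on no other component. By Lemma \ref{lem:good}, the point $([x,1],\check B)$ lies in some component $\Pi^\circ$ of $\Pi(d)$, and so in the corresponding $R_T$. For $\gamma\in\Gamma$, we have
\[
([\gamma x,1],\gamma\check B)=\gamma\cdot([x,1],\check B)\in\Pi^\circ.
\]
After translating $x$ and $B$ by a suitable $\gamma$, we may thus assume that $x=(x_1,x_2)\in X_\gH$ and $\check B=\check X_1\times\{x_2\}$. In the notation above, $x\in F$. Let $W_T$ be a component of $\overline{C_s}$ through $u(x)$. Since $B$ is the only component of $E_d(\check B)$ through $x$, equation \eqref{eq:image} reads $\iota_T(W_T)=W$.
\end{proof}

\begin{rem}
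In the proof of (ii), we have $\langle W\rangle_{\rm ws}=\pi(X_1\times\{x_2\})$. Since $d\leq\dim X$, the finiteness theorem of Daw and Ren follows as well.
\end{rem}

\section{Ingredients from differential geometry}\label{sec:ingredients}

\subsection{The constant rank locus}\label{sec:rank}

Let $Z\subset P\times Q$ be closed, irreducible and bounded. Up to left translation in $\gG(\CC)$, the differential of the locally defined map $([x,g],q)\mapsto(g,q)$ is $(\omega,dq)$, which is algebraic. Let $Z^*$ be the dense Zariski open set of smooth points $z\in Z$ at which the restriction of $(\omega,dq)$ to $T_zZ$ has maximal rank.

The set $Z\setminus Z^*$ is bounded and computable. Indeed, in an affine chart, let $J$ be the Jacobian matrix of the equations for $Z$ given by Section \ref{sec:degrees}. Let $J^+$ be obtained by appending the components of $\omega$ and $dq$ as further rows; these have fixed degree. Then $Z\setminus Z^*$ is the locus where $J$ or $J^+$ has less than its maximal rank on $Z$, and this is defined by minors.

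\subsection{Proof of Proposition \ref{prop:Sigma}}

Since $\Sigma_k$ commutes with finite unions of closed sets, we may treat the irreducible components of $Z$ separately. So let $Z$ be irreducible. By the constant rank theorem, $\ell_Z$ is constant on $Z^*$, with value $r=\dim\ker J^+$.

If $r\geq k$, then $\Sigma_k(Z)=Z$ by upper semicontinuity. If $r<k$, then every component of dimension at least $k$ of a slice of $Z$ lies in the corresponding slice of $Z\setminus Z^*$, and so
\[
\Sigma_k(Z)=\Sigma_k(Z\setminus Z^*).
\]
This recursion computes $\Sigma_k(Z)$. Each round lowers the dimension and increases the total degree at most polynomially, and there are at most $\dim(P\times Q)+1$ rounds. \qed

\subsection{The Gauss map}

From now on $Q$ is a point. For $A\subset X$, we write $\hat A=\{[x,1]:x\in A\}$.

\begin{lem}\label{lem:gauss}
Let $Z_0\subset P$ be closed and bounded, and let $A\subset X$ be an irreducible analytic set with $\hat A\subset Z_0$. There is an irreducible subvariety $Z\subset Z_0$, bounded independently of $A$, such that
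\begin{itemize}
\item[(i)] $\hat A$ is contained in $Z$ and meets $Z^*$;
\item[(ii)] the subspace $\omega(T_zZ)\subset\fg$ is the same for all $z\in Z^*$.
\end{itemize}
\end{lem}

\begin{proof}
As $A$ is irreducible, any Zariski closed set containing $\hat A$ has an irreducible component containing $\hat A$. Start with such a component $Z$ of $Z_0$. It suffices to show that, if (i) or (ii) fails, then $\hat A$ lies in a bounded closed set $Z'\subsetneq Z$. We can then start again from $Z'$, and this happens at most $\dim P$ times.

If (i) fails, take $Z'=Z\setminus Z^*$. Otherwise, $A^*=\{x\in A:[x,1]\in Z^*\}$ is the complement of a proper analytic subset of $A$, so it is connected and dense. Let $x\in A^*$. By the constant rank theorem, the local coordinate $g$ maps a neighborhood of $[x,1]$ in $Z^*$ submersively onto a submanifold $N\subset\gG(\CC)$ through $1$. For all $x'\in A^*$ near $x$, we therefore have
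\[
\omega(T_{[x',1]}Z)=T_1N.
\]
So this subspace is locally constant on $A^*$, and hence has a constant value $\fk$.

Let $Z'$ be the Zariski closure of $\{z\in Z^*:\omega(T_zZ)=\fk\}$. It contains $\hat A$. On $Z^*$ the dimension of $\omega(T_zZ)$ is constant, so the condition is equivalent to $\omega(T_zZ)\subset\fk$. This says that the rank of $J$ does not increase when we append the rows $\lambda\circ\omega$, for $\lambda$ in a basis of the annihilator of $\fk$. It is thus given by the vanishing of minors, with a degree bound independent of $\fk$. In each chart, $Z'$ is a union of components of the zero set of these minors in $Z$, so it is bounded. Finally, the condition is closed in $Z^*$, so $Z'\neq Z$ if (ii) fails.
\end{proof}

\subsection{Proof of Proposition \ref{prop:AS}}

The set $Z_0=\pi_P^{-1}(V)\cap\beta^{-1}(Y)$ contains $\hat A$, and it is bounded because $\deg(Y)\leq D$. Let $Z$ be given by Lemma \ref{lem:gauss}, and let $\fk$ be the constant value of $\omega(T_zZ)$. Let $W$ be the Zariski closure of $\pi_P(Z)$. It is a bounded irreducible subvariety of $V$ containing $\pi(A)$, and it remains to estimate its defect.

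On $Z^*$, the form $\omega$ takes values in $\fk$, and hence so does $d\omega$. The Maurer--Cartan equation $d\omega(\xi,\eta)=-[\omega(\xi),\omega(\eta)]$ shows that $\fk$ is a Lie subalgebra. Let $K\subset\gG(\CC)$ be the corresponding connected Lie subgroup, which need not be closed.

Choose $x_0\in A$ with $[x_0,1]\in Z^*$. Let $\tilde Z$ be the connected component through $(x_0,1)$ of the preimage of $Z^*$ in $X\times\gG(\CC)$. The form $g^{-1}dg$ maps each tangent space of $\tilde Z$ onto $\fk$. So the projection of $\tilde Z$ to $\gG(\CC)$ stays in one left coset of $K$, and defines a submersion
\[
\rho:\tilde Z\to K.
\]
Its fibers have dimension at least $\dim A$, because $\rho^{-1}(1)$ contains a neighborhood of $(x_0,1)$ in $A\times\{1\}$.

Since $\tilde Z$ is a connected manifold, its projection to $X$ lies in a branch $B$ of $W$. Let $\gM$ be the group attached to $B$ in Theorem \ref{thm:monodromy}. We claim that $\gM(\CC)\subset K$. If $\gamma\in\Gamma$ stabilizes $\tilde Z$, then $\gamma=\rho(\gamma x_0,\gamma)\in K$. Under a dominant morphism of smooth irreducible varieties, the image of the fundamental group has finite index \cite[Lemme 4.4.17]{De}. Applied to $Z^*\to W$ over the smooth locus of $W$, this shows that a subgroup of finite index in $\Gamma_B$ stabilizes $\tilde Z$. Hence $\gM(\CC)$ lies in the Zariski closure of $K$. The Lie algebra $\overline\fk$ of this closure satisfies $[\overline\fk,\overline\fk]=[\fk,\fk]$ by \cite[Corollary 7.9]{Bo}. The Lie algebra $\fm$ of $\gM(\CC)$ is semisimple, so
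\[
\fm=[\fm,\fm]\subset[\overline\fk,\overline\fk]\subset\fk,
\]
which proves the claim.

It follows that $\rho^{-1}(\gM(\CC))$ is a non-empty manifold of dimension at least $\dim A+\dim\gM$. Since $Z\subset\beta^{-1}(Y)$, it is contained in
\[
\{(x,m)\in B\times\gM(\CC):m^{-1}x\in Y\}.
\]
Map this set to $B\times Y$ by $(x,m)\mapsto(x,m^{-1}x)$. The non-empty fibers are cosets of stabilizers of points of $B$, and so have dimension $\dim\gM-\dim\check B$ by \eqref{eq:defect}. Therefore
\[
\dim A+\dim\gM\leq\dim B+\dim Y+\dim\gM-\dim\check B.
\]
By \eqref{eq:defect} again, this is the inequality $\dws(W)\leq\dim Y-\dim A$. \qed

\end{document}
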